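\documentclass[12pt]{amsart}

\calclayout
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}

\title[Extrapolation by a change of density]{Limited range multilinear
extrapolation by a change of density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the limited range multilinear extrapolation
theorem of Cruz-Uribe and Martell, including its endpoint hypotheses
and its vector-valued conclusion. We multiply all the weights by powers
of one integrable function, which comes from a single monotone
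iteration. This moves each weight into the class where the hypothesis
is available, and it changes each norm only by a bounded factor. The
proof needs no duality, no induction on the number of variables, and no
distinction between raising and lowering an exponent. The only result
on weights that it takes for granted is Muckenhoupt's maximal theorem.
The same argument gives off-diagonal extrapolation and extrapolation
for the multilinear Muckenhoupt classes.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Rubio de Francia~\cite{RdF} discovered that an estimate
\[ \|Tf\|_{L^p(v)} \le C\|f\|_{L^p(v)}, \qquad v\in A_p, \]
holds for every $1<p<\infty$ as soon as it holds for one such $p$. The
book~\cite{CMP} describes the theory that grew out of this fact. Three
of its extensions concern us here: Harboure, Mac\'{\i}as and
Segovia~\cite{HMS} allowed different exponents on the two sides,
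Grafakos and Martell~\cite{GM} treated multilinear operators, and
Auscher and Martell~\cite{AM} treated operators that are bounded only
for $p$ in a limited range. Cruz-Uribe and Martell~\cite{CM} unified
these results and applied them to the bilinear Hilbert transform.

Our purpose is to give a simpler proof of their main
result,~\cite[Theorem~1.3]{CM}. To state it, given $0<p<\infty$ and
$0\le r^-\le p\le r^+\le\infty$, we write
\[ w\in\W_p(r^-,r^+) \qquad\text{if}\qquad
w^p\in A_{p/r^-}\cap RH_{(r^+/p)'}. \]
We use the notation $\|fw\|_p$ for $\|f\|_{L^p(w^p)}$, and $\F$ stands
for an arbitrary family of $(m+1)$-tuples $(f,f_1,\ldots,f_m)$ of
measurable functions from $\rn$ to $[0,\infty]$, where $m\ge1$.

\begin{theorem}\label{thm:main}
For $1\le j\le m$, let $0<p_j<\infty$ and
$0\le r_j^-\le p_j\le r_j^+\le\infty$, and put
$\frac1p=\sum_j\frac1{p_j}$. Assume that whenever
$w_j\in\W_{p_j}(r_j^-,r_j^+)$ and $w=w_1\cdots w_m$,
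\begin{equation}\label{eq:hyp}
\|fw\|_p\le C\prod_{j=1}^m\|f_jw_j\|_{p_j}
\end{equation}
for each tuple in $\F$ whose left-hand side is finite. Let
$r_j^-<q_j<r_j^+$ and $\frac1q=\sum_j\frac1{q_j}$. Then, whenever
$w_j\in\W_{q_j}(r_j^-,r_j^+)$ and $w=w_1\cdots w_m$,
\begin{equation}\label{eq:con}
\|fw\|_q\le C\prod_{j=1}^m\|f_jw_j\|_{q_j}
\end{equation}
for each tuple in $\F$ whose left-hand side is finite. If also
$r_j^-<s_j<r_j^+$ and $\frac1s=\sum_j\frac1{s_j}$, then
\begin{equation}\label{eq:vv}
\bigg\|\Big(\sum_k (f^k)^s\Big)^{\frac1s}w\bigg\|_q
\le C\prod_{j=1}^m
\bigg\|\Big(\sum_k (f_j^k)^{s_j}\Big)^{\frac1{s_j}}w_j\bigg\|_{q_j}
\end{equation}
for each sequence $\{(f^k,f_1^k,\ldots,f_m^k)\}_k\subset\F$ whose
left-hand side is finite. In all three inequalities, $C$ depends on the
weights only through bounds for their characteristics.
\end{theorem}

The proof uses the definitions of $p$ and $q$ only through the
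difference $\frac1p-\frac1q$. It therefore gives an off-diagonal result
at the same time.

\begin{theorem}\label{thm:off}
In Theorem~\ref{thm:main}, \eqref{eq:hyp} still implies~\eqref{eq:con}
if $p,q\in(0,\infty)$ are only required to satisfy
\begin{equation}\label{eq:balance}
\frac1p-\frac1q=\sum_{j=1}^m\Big(\frac1{p_j}-\frac1{q_j}\Big).
\end{equation}
\end{theorem}

The case $m=1$ contains~\cite[Theorem~1.8]{CM}; for general $m$,
see Sauer~\cite{Sauer}. As in~\cite{CM}, a truncation removes the
finiteness conditions.

\begin{cor}\label{cor:finite}
If, in Theorem~\ref{thm:main} or~\ref{thm:off}, \eqref{eq:hyp} is
assumed for every tuple in $\F$, then the conclusions hold with no
condition on their left-hand sides.
\end{cor}

These results follow from one statement about weights. Let
$\|g\|_{r,Q}$, $0<r\le\infty$, be the $L^r$ norm of $g$ on a cube $Q$
with respect to $dx/|Q|$. For $a,b\ge0$ define
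\[ [w]_{a,b}=\sup_Q\|w\|_{1/a,Q}\,\|w^{-1}\|_{1/b,Q}. \]
When $r^->0$, the class $\W_q(r^-,r^+)$ is given by $[w]_{a,b}<\infty$,
where $a$ and $b$ are the distances from $1/q$ to $1/r^+$ and $1/r^-$
(Lemma~\ref{lemma:classes}). Adding $t$ to $1/q$ thus replaces $(a,b)$
by $(a+t,b-t)$.

\begin{theorem}\label{thm:majorant}
For $1\le j\le m$, let $a_j,b_j>0$ and let $w_j$ be a weight with
$[w_j]_{a_j,b_j}<\infty$. Then every integrable weight $h$ has a
majorant $H\ge h$ such that $\int H\le2\int h$ and
\[ [w_jH^t]_{a_j+t,\,b_j-t}\le C,
\qquad 1\le j\le m,\quad -a_j\le t\le b_j. \]
Here $C$ depends only on $n$, $m$, the $a_j$ and $b_j$, and bounds for
the $[w_j]_{a_j,b_j}$.
\end{theorem}

To get~\eqref{eq:con}, we choose $h$ above the normalized functions
$(fw)^q$ and $(f_jw_j)^{q_j}$, and we apply~\eqref{eq:hyp} once, with
the weights
\[ W_j=w_jH^{\frac1{p_j}-\frac1{q_j}}. \]
Since $H$ is the same for all $j$, their product is
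$wH^{\frac1p-\frac1q}$, which has the same form as the factors. One
elementary inequality (Lemma~\ref{lemma:density}) then shows that each
of the $m+1$ norms in~\eqref{eq:hyp} is comparable to its counterpart
in~\eqref{eq:con}.

\medskip

We compare this with the earlier proofs.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item In~\cite{CM}, the linear off-diagonal theorem is proved first, in
four cases. The main case uses duality, two iteration algorithms and a
system of auxiliary exponents. Following Duoandikoetxea~\cite{Duo}, the
result is then applied to one variable at a time. The extensions
in~\cite{LMO,LMMOV} also pass through off-diagonal extrapolation.

\item Nieraeth~\cite{Nie} works with the larger multilinear weight
classes and avoids the off-diagonal step. That proof combines rescaling
and duality with weighted bounds for a multisublinear maximal operator
and an iteration algorithm adapted to it.

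\item The shortest proof we know is Sauer's~\cite[Section~2]{Sauer},
which builds on Nieraeth's. It rescales the target space to a Banach
space, dualizes, and splits the dual function into $m$ factors. For
each $j$ it then reduces by symmetry to one sign of
$\frac1{p_j}-\frac1{q_j}$ and runs a separate iteration, on $f_j$ or on
the $j$th dual factor according to that sign.
\end{enumerate}
In our proof there is no dual function, so the rescaling, the splitting
and the dual exponents disappear. There is one iteration whatever the
value of $m$, and the signs of $\frac1{p_j}-\frac1{q_j}$ and the
endpoints $p_j=r_j^\pm$ need no separate treatment. We note
that~\cite{Sauer} also contains two-weight and mixed-norm results, and
that multilinear extrapolation to Banach function spaces is proved
in~\cite{Cao}. We do not consider these extensions.

\begin{remark}
The tools that we use are classical. The proof of
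Theorem~\ref{thm:majorant} is the proof of the Jones factorization
theorem by Coifman, Jones and Rubio de Francia~\cite{CJR}, carried out
for several weights at once and from a prescribed starting function. In
place of their series we use a monotone iteration of the kind
introduced by Gagliardo~\cite{Gag}, which does not require
subadditivity. Placing both sides of an inequality under one majorant
is a device from~\cite{CMP,CM}. The symmetric characteristic
$[w]_{a,b}$ is taken from~\cite{Nie,Sauer}. Changes of density are
standard in Banach space theory; for a related factorization through
weighted $L^2$ spaces, see~\cite[Section~2.3]{KLW}. What appears to be
new is the observation that one density can serve all the weights and
all the functions, and that this makes duality unnecessary.
\end{remark}

Section~\ref{section:prelim} contains the definitions and three
consequences of H\"older's inequality. The results above are proved in
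Section~\ref{section:proofs}. In Section~\ref{section:general}, which
is not needed for those proofs, we apply the same argument to the
multilinear Muckenhoupt classes.

Constants may depend on $n$, $m$ and the exponents. As is customary,
their dependence on the characteristics of the weights is taken to be
non-decreasing. We put $1/0=\infty$ and $1/\infty=0$. The product
$0\cdot\infty$ may be read as $0$ or as $\infty$, provided that the same
reading is used throughout.

\section{Preliminaries}
\label{section:prelim}

A weight is a measurable function on $\rn$ that is positive and finite
almost everywhere. For $1\le\tau<\infty$ and $1<\sigma\le\infty$, the
classes $A_\tau$ and $RH_\sigma$ consist of the locally integrable
weights with finite characteristics
\[ [v]_{A_\tau}=[v]_{1,\tau-1}, \qquad
[v]_{RH_\sigma}=\sup_Q\frac{\|v\|_{\sigma,Q}}{\|v\|_{1,Q}}, \]
respectively. Cubes have sides parallel to the axes. By H\"older's
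inequality, $[v]_{A_\tau}$ is non-increasing in $\tau$. We let
$A_\infty=\bigcup_\tau A_\tau$, and a bound for the $A_\infty$
characteristic of $v$ means a bound for both $\tau$ and $[v]_{A_\tau}$
for some $\tau$. The class $RH_1$ is defined to be $A_\infty$. It adds
no condition in the definition of $\W_p(r^-,\infty)$, and we put
$[v]_{RH_1}=1$.

Let $Mg(x)=\sup_{Q\ni x}\|g\|_{1,Q}$ be the Hardy--Littlewood maximal
operator. A weight $U$ with $MU\le CU$ a.e.\ clearly has
$[U]_{A_1}\le C$. We use Muckenhoupt's theorem~\cite{Muck}: if
$1<\tau<\infty$ and $v\in A_\tau$, then
\begin{equation}\label{eq:muck}
\int (Mg)^\tau v\,dx\le C_{n,\tau}[v]_{A_\tau}^{\tau'}\int|g|^\tau v\,dx.
\end{equation}
The precise power of $[v]_{A_\tau}$, found by Buckley~\cite{Buck},
matters only in Remark~\ref{remark:sharp}.

The first two lemmas are well known (see~\cite{JN,CN}); the second is
the easy half of the Jones factorization theorem.

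\begin{lemma}\label{lemma:classes}
Let $0<r^-\le p\le r^+\le\infty$ with $p<\infty$, and put
$a=\frac1p-\frac1{r^+}$ and $b=\frac1{r^-}-\frac1p$. Then
$w\in\W_p(r^-,r^+)$ if and only if $[w]_{a,b}<\infty$. In that case
$A=[w^p]_{A_{p/r^-}}$ and $R=[w^p]_{RH_{(r^+/p)'}}$ satisfy
$\max\{A,R\}\le[w]_{a,b}^p\le AR$.
\end{lemma}

\begin{proof}
Since $p\le1/a$, either condition makes $w^p$ locally integrable. Write
\[ \|w\|_{1/a,Q}\|w^{-1}\|_{1/b,Q}
=\Big(\|w\|_{p,Q}\|w^{-1}\|_{1/b,Q}\Big)\cdot
\frac{\|w\|_{1/a,Q}}{\|w\|_{p,Q}}. \]
Both factors on the right are at least $1$ by H\"older's inequality.
Their suprema over $Q$ are $A^{1/p}$ and $R^{1/p}$, because
$p/r^--1=pb$ and $(r^+/p)'=1/(pa)$.
\end{proof}

\begin{lemma}\label{lemma:factor}
If $U,V\in A_1$ and $a,b\ge0$, then
$[U^aV^{-b}]_{a,b}\le[U]_{A_1}^a[V]_{A_1}^b$.
\end{lemma}

\begin{proof}
Multiply the inequalities
\[ \|U^aV^{-b}\|_{1/a,Q}\le\|U\|_{1,Q}^a\|V^{-1}\|_{\infty,Q}^b,
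\qquad
\|U^{-a}V^{b}\|_{1/b,Q}\le\|U^{-1}\|_{\infty,Q}^a\|V\|_{1,Q}^b,
\]
and take the supremum over $Q$.
\end{proof}

The third lemma is a form of a familiar fact: if the supremum of a
function is comparable to one of its means, then it is comparable to
all of them.

\begin{lemma}\label{lemma:density}
Let $0<p,q<\infty$, and let $H$ be a weight with $\int H\le K$. If
$0\le g\in L^q$ and $g^q\le\|g\|_q^q\,H$, then
\[ K^{-\frac1q}\|g\|_q\le\big\|gH^{\frac1p-\frac1q}\big\|_p
\le K^{\frac1p}\|g\|_q. \]
\end{lemma}

\begin{proof}
We may assume that $\|g\|_q=1$. Put $d\mu=H\,dx$ and $\phi=gH^{-1/q}$.
Then $\phi\le1$, $\int\phi^q\,d\mu=1$, and the middle term is
$\|\phi\|_{L^p(\mu)}$. The upper bound is now clear. The lower bound
follows from H\"older's inequality:
\[ 1=\Big(\int\phi^q\,d\mu\Big)^{\frac{p+q}q}
\le K^{\frac pq}\int\phi^{p+q}\,d\mu
\le K^{\frac pq}\int\phi^p\,d\mu. \qedhere \]
\end{proof}

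\section{Proofs of the extrapolation theorems}
\label{section:proofs}

\subsection*{Proof of Theorem~\ref{thm:majorant}}
Put $c_j=a_j+b_j$ and consider the $2m$ pairs
\[ (v,\tau)=\big(w_j^{-1/b_j},\,c_j/b_j\big)
\quad\text{and}\quad
(v,\tau)=\big(w_j^{1/a_j},\,c_j/a_j\big),
\qquad 1\le j\le m. \]
In each pair $1<\tau<\infty$, and the definitions give
$[v]_{A_\tau}=[w_j]_{a_j,b_j}^{\tau/c_j}$. By~\eqref{eq:muck}, the
operator
\[ Sg=\sum_{(v,\tau)}\Big(M\big((g/v)^{1/\tau}\big)\Big)^\tau v,
\qquad g\ge0, \]
satisfies $\int Sg\le B\int g$, where $B\ge1$ has the dependence stated
in the theorem. Define
\[ H_0=0,\qquad H_{k+1}=h+\frac{SH_k}{2B}. \]
Since $S$ preserves order, induction shows that $H_k\le H_{k+1}$ and
$\int H_k\le2\int h$. Let $H=\lim_kH_k$. Then $H\ge h$ and
$\int H\le2\int h$, so $H$ is a weight. By monotone convergence, $M$
and hence $S$ commute with increasing limits, so $SH\le2BH$.

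Each term of $SH$ is therefore at most $2BH$. This gives
$[(H/v)^{1/\tau}]_{A_1}\le(2B)^{1/\tau}\le 2B$ for every pair
$(v,\tau)$. For the two pairs with index $j$, these $A_1$ weights are
\[ U_j=\big(H^{b_j}w_j\big)^{1/c_j}, \qquad
V_j=\big(H^{a_j}w_j^{-1}\big)^{1/c_j}. \]
Since $w_jH^t=U_j^{\,a_j+t}\,V_j^{-(b_j-t)}$, Lemma~\ref{lemma:factor}
gives $[w_jH^t]_{a_j+t,\,b_j-t}\le(2B)^{c_j}$ whenever
$-a_j\le t\le b_j$. \qed

\subsection*{Proof of Theorems~\ref{thm:main} and~\ref{thm:off}}
Fix $w_j\in\W_{q_j}(r_j^-,r_j^+)$ and a tuple in $\F$ with
$\|fw\|_q<\infty$. In proving~\eqref{eq:con} we may assume that each
$r_j^->0$. Indeed, if $r_j^-=0$, then $w_j^{q_j}\in A_\tau$ for some
$\tau$, and we replace $r_j^-$ by $\frac12\min\{p_j,q_j/\tau\}$. This
keeps $w_j$ in its class and only shrinks the class for
which~\eqref{eq:hyp} is assumed. By Lemma~\ref{lemma:classes}, we now
have $[w_j]_{a_j,b_j}<\infty$, where
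\[ a_j=\frac1{q_j}-\frac1{r_j^+}>0,\qquad
b_j=\frac1{r_j^-}-\frac1{q_j}>0. \]

Write $(f_0,w_0,p_0,q_0)=(f,w,p,q)$. Apply Theorem~\ref{thm:majorant}
to $w_1,\ldots,w_m$ and
\begin{equation}\label{eq:h}
h=e^{-\pi|x|^2}+\sum_{j=0}^m
\bigg(\frac{f_jw_j}{\|f_jw_j\|_{q_j}}\bigg)^{q_j},
\end{equation}
omitting any term whose denominator is $0$ or $\infty$. (The Gaussian
only serves to make $h$ positive.) We get $H\ge h$ with
$\int H\le K=2m+4$. Put
\[ t_j=\frac1{p_j}-\frac1{q_j},\qquad W_j=w_jH^{t_j},
\qquad 0\le j\le m. \]
The relation~\eqref{eq:balance} holds in both theorems, so
$W_0=W_1\cdots W_m$. For $j\ge1$,
\[ a_j+t_j=\frac1{p_j}-\frac1{r_j^+}\ge0,\qquad
b_j-t_j=\frac1{r_j^-}-\frac1{p_j}\ge0. \]
Hence Theorem~\ref{thm:majorant} and Lemma~\ref{lemma:classes} show that
$W_j\in\W_{p_j}(r_j^-,r_j^+)$, with characteristics bounded
independently of the tuple.

By Lemma~\ref{lemma:density},
$\|f_jW_j\|_{p_j}\le K^{1/p_j}\|f_jw_j\|_{q_j}$ for $0\le j\le m$; for
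the omitted terms this is trivial. In particular $\|fW_0\|_p<\infty$, so
we may use~\eqref{eq:hyp} with the weights $W_j$. Together with the
lower bound in Lemma~\ref{lemma:density}, this gives
\begin{equation}\label{eq:chain}
\|fw\|_q\le K^{\frac1q}\|fW_0\|_p
\le C\prod_{j=1}^m\|f_jW_j\|_{p_j}
\le C\prod_{j=1}^m K^{\frac1{p_j}}\|f_jw_j\|_{q_j},
\end{equation}
which is~\eqref{eq:con}.

\medskip

We deduce~\eqref{eq:vv} in the usual way (cf.~\cite{CMP,CM}). Given a
sequence in $\F$, let $F=(\sum_k(f^k)^s)^{1/s}$ and
$F_j=(\sum_k(f_j^k)^{s_j})^{1/s_j}$. Suppose that
$u_j\in\W_{s_j}(r_j^-,r_j^+)$, $u=u_1\cdots u_m$ and $\|Fu\|_s<\infty$.
Then every $\|f^ku\|_s$ is finite. By~\eqref{eq:con} with the exponents
$s_j$, and H\"older's inequality for sums,
\[ \|Fu\|_s^s=\sum_k\|f^ku\|_s^s
\le C\sum_k\prod_{j=1}^m\|f_j^ku_j\|_{s_j}^s
\le C\prod_{j=1}^m\|F_ju_j\|_{s_j}^s. \]
Thus the family of all tuples $(F,F_1,\ldots,F_m)$
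satisfies~\eqref{eq:hyp} with $s_j$ in place of $p_j$.
Inequality~\eqref{eq:con} for this family is~\eqref{eq:vv}. \qed

\subsection*{Proof of Corollary~\ref{cor:finite}}
Now~\eqref{eq:hyp} remains true if $f$ is replaced by any smaller
non-negative function. So~\eqref{eq:con} holds, uniformly in $N$, with
$f$ replaced by $\min\{f,N/w\}\chi_{B(0,N)}$, for which the left-hand
side is finite. Letting $N\to\infty$ gives~\eqref{eq:con} for every
tuple. The deduction of~\eqref{eq:vv} can then be repeated without the
finiteness conditions. \qed

\begin{remark}\label{remark:sharp}
Using a common majorant does not worsen the powers of the
characteristics. Divide each term of $S$ by $[v]_{A_\tau}^{\tau'}$, so
that $B$ no longer depends on the weights. Dropping the index $j$, we
then get $[U]_{A_1}\le C[w]_{a,b}^{1/a}$. For $0\le t\le b$ we have
$wH^t=w^{1-t/b}U^{ct/b}$, and H\"older's inequality gives
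\[ [wH^t]_{a+t,\,b-t}\le[w]_{a,b}^{1-t/b}[U]_{A_1}^{ct/b}
\le C[w]_{a,b}^{(a+t)/a}. \]
For $-a\le t\le0$, the same argument with $V$ gives the power
$(b-t)/b$. These are the powers obtained in~\cite{Sauer}.
\end{remark}

\section{More general classes of weights}
\label{section:general}

We end by showing that Theorem~\ref{thm:majorant} also gives the
extrapolation theorem of Li, Martell and Ombrosi~\cite{LMO}, with the
infinite exponents allowed in~\cite{Nie,LMMOV}. Here we do not track
the constants.

Fix $r_1,\ldots,r_m\in(0,\infty)$ and $\rho\in(0,\infty]$. Let
$r_j\le p_j\le\infty$ and $\frac1p=\sum_j\frac1{p_j}\ge\frac1\rho$. Put
$b_0(\vec p\,)=\frac1p-\frac1\rho$ and
$b_j(\vec p\,)=\frac1{r_j}-\frac1{p_j}$ for $1\le j\le m$. For
$\vec w=(w_1,\ldots,w_m)$ and $w=w_1\cdots w_m$, define
\[ [\vec w]_{\vec p}=\sup_Q\|w\|_{1/b_0(\vec p\,),Q}
\prod_{j=1}^m\|w_j^{-1}\|_{1/b_j(\vec p\,),Q}. \]

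\begin{theorem}\label{thm:general}
Assume that~\eqref{eq:hyp} holds whenever $[\vec w]_{\vec p}<\infty$.
If $r_j<q_j\le\infty$ and $\frac1q=\sum_j\frac1{q_j}>\frac1\rho$,
then~\eqref{eq:con} holds whenever $[\vec w]_{\vec q}<\infty$. Both
inequalities refer to the tuples in $\F$ whose left-hand side is
finite, and their constants depend on $\vec w$ only through a bound for
the relevant characteristic.
\end{theorem}

\begin{proof}
If $u_0,\ldots,u_m$ are weights with product $1$, and
$b_0,\ldots,b_m\ge0$ have sum $c$, then
\begin{equation}\label{eq:split}
\max_{0\le j\le m}[u_j]_{c-b_j,b_j}
\le\sup_Q\prod_{j=0}^m\|u_j^{-1}\|_{1/b_j,Q}
\le\prod_{j=0}^m[u_j]_{c-b_j,b_j}.
\end{equation}
This is the known description of the multilinear
classes~\cite{LOPTT,LMO}. The first inequality is H\"older's inequality
applied to $u_j=\prod_{i\ne j}u_i^{-1}$. The second holds because
H\"older's inequality also gives $1\le\prod_j\|u_j\|_{1/(c-b_j),Q}$.

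Take $u_0=w^{-1}$ and $u_j=w_j$ for $j\ge1$. The numbers
$b_j=b_j(\vec q\,)>0$ and $\tilde b_j=b_j(\vec p\,)\ge0$ have the same
sum $c$. By~\eqref{eq:split}, Theorem~\ref{thm:majorant} applies to the
$m+1$ weights $u_j$ with $a_j=c-b_j>0$. Use it with the function $h$
in~\eqref{eq:h}, omitting also the terms with $q_j=\infty$. Since
$-a_j\le b_j-\tilde b_j\le b_j$, we get
\[ \big[u_jH^{b_j-\tilde b_j}\big]_{c-\tilde b_j,\tilde b_j}\le C,
\qquad 0\le j\le m. \]
In the notation of Section~\ref{section:proofs}, these weights are
$W_0^{-1},W_1,\ldots,W_m$. So $[\vec W]_{\vec p}\le C$
by~\eqref{eq:split}, and we conclude with~\eqref{eq:chain}.

It remains to check that~\eqref{eq:chain} allows infinite exponents. We
always have $q<\infty$. Lemma~\ref{lemma:density} extends to $p=\infty$,
since $\|\phi\|_{L^p(\mu)}\to\|\phi\|_\infty$. Finally, if $q_j=\infty$,
then $\|f_jw_jH^{1/p_j}\|_{p_j}\le K^{1/p_j}\|f_jw_j\|_\infty$ follows
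directly from $\int H\le K$.
\end{proof}

\end{document}
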